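# One Exact Test Competes with All Symmetric Tests of a High Dimensional Mean under Unknown Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most tests of a high dimensional mean pool the coordinatewise $t$-statistics through a symmetric function. The best function depends on the unknown mean and on the unknown correlation, and existing adaptive tests choose among a short list of candidates. We show that one explicit test competes with all symmetric functions at once. It applies Hotelling's statistic to the span of coordinatewise powers of pilot estimates. For Gaussian data its null law is exactly $F$, in every dimension $d$ and for every positive definite covariance matrix. Suppose that some symmetric test, designed with full knowledge of the mean and the covariance, has nontrivial power with $n$ observations. Then our test has high power with $O(n\log^{12}d)$ observations. This needs $n\gtrsim\log d$ and a lower bound on the smallest eigenvalue of the correlation matrix, but no sparsity and no weak dependence. Some power of $\log d$ is unavoidable, whereas tests based on $L_p$-norms, top-$s$ norms or higher criticism can lose a factor $\sqrt d$. The proof rests on a dimension-free total variation bound for polynomial statistics of a shifted Gaussian vector, and on a polynomial approximation of exchangeable Bayes rules.

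**Keywords:** high dimensional tests, adaptive tests, oracle inequality, permutation invariance, projection tests.

## 1. Introduction

A global test of many parameters has to pool many weak pieces of evidence. Sums of squares suit dense alternatives and maxima suit sparse ones. Under strong correlation both can be far from optimal. Zhou, Zhang, Zhou and Liu [29] asked how a test should be chosen when the form of the alternative is unknown, and proposed to combine finitely many norms. Here we compare a single procedure with *every* rule that treats the coordinates symmetrically, separately at each mean vector and each covariance matrix.

### 1.1 General setup

We summarize one *batch* of observations by a pair $(Y,S)$. The vector $Y\sim N(\theta,\Sigma)$ lies in $\mathbb R^d$, where $d\ge2$ and $\Sigma$ is unknown and positive definite. The statistic $S$ is independent of $Y$, and its law does not depend on $\theta$. A known invertible matrix function $A=A(S)$ produces the standardized vector $T=AY$. We test
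$$H_0:\theta=0\qquad\text{against}\qquad H_1:\theta\ne0 .$$
We write $\mathbb E_\theta$ for expectation with all other parameters held fixed.

**Definition 1.1.** A test $\phi(T,S)\in[0,1]$ is *symmetric* if, for each $S$, it is unchanged by permutations of the coordinates of $T$. The *symmetric envelope* is
$$\Delta(\theta)=\sup_{\phi\ \mathrm{symmetric}}\{\mathbb E_\theta\phi-\mathbb E_0\phi\}.$$
We define $\Delta_K(\theta)$ in the same way, using only tests that depend on $T$ through the power sums $\sum_jT_j^k$, $1\le k\le K+1$.

The competitor in this supremum is an oracle. It may be tailored to $(\theta,\Sigma)$, it is calibrated at the true $\Sigma$, and it need not be valid at any other covariance matrix.

### 1.2 Special cases and applications

* **One sample.** A batch consists of $n$ independent Gaussian vectors. Take $Y=\sqrt n\,\bar X$, let $S$ be the sample covariance matrix, and put $A=\operatorname{diag}(S)^{-1/2}$. Then $T$ is the vector of $t$-statistics.
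* **Two samples.** Let $Y$ be the difference of the sample means, $S=(S_1,S_2)$, and $A=\operatorname{diag}(S_1/n_1+S_2/n_2)^{-1/2}$. The two population covariances may differ.
* **Transformed statistics.** One may take $A=I$, or build $A$ from an estimated precision matrix, in the spirit of [5, 10].
* **$U$-statistics.** For the parameters of [29], the Gaussian model is the limit model. Section 3.5 treats this case.

The symmetric tests include the mean tests of [29], which use the $L_p$-norm of the $s_0$ largest $|T_j|$. Their bootstrap calibration and their minimum $P$-value combination preserve symmetry, because the bootstrap law is a function of $S$. The class also contains higher criticism, the Fisher, Simes and Cauchy combinations, and rules that fit an empirical null distribution to the histogram of $T$.

### 1.3 Background and existing work

Sum-type tests [2, 25], maximum-type tests [5] and higher criticism [6, 10] each target one kind of alternative. Adaptive tests combine several statistics [7, 8, 12, 22, 27, 28, 29]. In [29] the list of norms is finite, $s_0^2\log d$ must be $O(n^\delta)$ with $\delta<1/7$, and optimality is established for sparse alternatives with bounded $s_0$.

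The closest comparison with a whole family of tests is due to Kock and Preinerstorfer [16]. In a sequence model with independent noise, they construct a test that is consistent whenever some $p$-norm test is. In [17] they extend this to moment equalities, after whitening by an estimated covariance matrix. Kotekal and Gao [19] find minimax rates under known equicorrelation. To our knowledge, no earlier test is known to compete with all symmetric tests when the dependence is unknown.

Two ingredients of our approach are borrowed. Tests along data-driven or random directions appear in [15, 20, 21]. The benchmark of a permutation invariant oracle comes from compound decision theory, where that oracle is known to be close to a coordinatewise rule for independent observations [9, 11].

Total variation bounds for Gaussian polynomial vectors are usually stated under a nondegeneracy condition [18, 23]. Hsieh et al. [13] study low-degree symmetric polynomials against a standard Gaussian null. Our bound needs no such condition and allows a correlated null. Its proof builds on Kane's method of counting zeros along random circles [14].

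### 1.4 Our contributions

* **An oracle inequality for all symmetric tests.** One exact $F$-test has high power wherever $\Delta(\theta)$ is bounded away from zero, at a cost of $O(\log^{12}d)$ in sample size (Theorem 3.2).
* **A dimension-free version.** Against all tests based on a fixed number of power sums, the cost is a constant, with no condition on $d$ or on the eigenvalues of $\Sigma$ (Theorem 3.3).
* **Lower bounds.** Every procedure must pay at least $(\log d)^{1/2-o(1)}$ (Theorem 3.4). Every test that increases with the $|T_j|$, including the adaptive test of [29], can lose a factor $\sqrt d$ relative to ours (Theorem 3.5).
* **$U$-statistics.** The level remains asymptotically exact with no restriction on $d$, and the oracle inequality holds in the local limit for each $d$ (Theorem 3.6).

### 1.5 Notation

We write $|x|$ for the Euclidean norm, $x\odot y$ for the coordinatewise product, and $x^k$ for the coordinatewise power, with $x^0=\mathbf 1$. For $\Gamma\succ0$ put $\|w\|_\Gamma=(w^\top\Gamma w)^{1/2}$. The best signal-to-noise ratio in a subspace $\mathcal V$ is
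$$\Lambda(\mathcal V;\vartheta,\Gamma)=\max\{\langle w,\vartheta\rangle: w\in\mathcal V,\ \|w\|_\Gamma\le1\}.$$
Constants $c,C$ are positive and absolute unless they carry subscripts. They may change from line to line.

### 1.6 Paper organization

Section 2 defines the test, Section 3 states the results, and Section 4 discusses their limits. Appendix A states three lemmas, Appendix B proves the theorems, and Appendix C proves the lemmas.

## 2. Methodology

### 2.1 Motivation

The gradients of the power sums at $T$ are multiples of $\mathbf 1,T,T^2,\ldots$. Suppose that no linear combination of these vectors has an appreciable signal-to-noise ratio. Then a small change of the noise can undo the effect of the mean on all the power sums simultaneously, so they cannot detect it. This suggests using the gradients themselves as projection directions.

We need these gradients along a path from the null to the alternative. Two independent batches provide one. The vector $Y\cos u-Y'\sin u$ has covariance $\Sigma$ for every $u$, and its mean moves from $\theta$ to $0$ as $u$ goes from $0$ to $\pi/4$.

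### 2.2 The test

Fix integers $K,B\ge1$, put $\bar m=B(K+1)(K+2)/2$, and let $L>\bar m$. Split the data into $2B+L$ independent batches of equal size.

**Algorithm 1.**

1. For $i=1,\ldots,B$, take two pilot batches $(Y_i,S_i)$ and $(Y_i',S_i')$. Put $A_i=A(S_i)$, $U_i=A_iY_i$ and $U_i'=A_iY_i'$.
2. Form the subspace
$$\mathcal W=\operatorname{span}\{A_i^\top(U_i^k\odot U_i'^{\,k'}):\ k,k'\ge0,\ k+k'\le K,\ i\le B\}.$$
Let $m\le\bar m$ be its dimension, and let the columns of $W$ be a basis.
3. Let $\tilde Y_1,\ldots,\tilde Y_L$ come from the remaining batches. Let $\bar Z$ and $\hat\Omega$ be the mean and the unbiased sample covariance of $Z_l=W^\top\tilde Y_l$.
4. Reject $H_0$ if
$$F=\frac{L-m}{m(L-1)}\,L\,\bar Z^\top\hat\Omega^{-1}\bar Z$$
exceeds the upper $\alpha$-quantile of $F_{m,L-m}$.

Once the batches are summarized and standardized, the cost is linear in $d$ for given $K,B,L$. No resampling is needed.

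## 3. Theoretical properties

### 3.1 Assumptions

Fix $\alpha,\beta,\tau\in(0,1)$ and $b\in(0,1]$. The main theorem uses one assumption.

**(A)** With probability at least $1-\tau/4$, the matrix $\Gamma=A\Sigma A^\top$ satisfies $\Gamma\succeq bI$ and $\max_j\Gamma_{jj}\le2$.

For one-sample or two-sample $t$-statistics, (A) holds if the correlation matrix of $Y$ has smallest eigenvalue at least $2b$ and each sample in a batch has size at least $C\log(ed/\tau)$. Indeed, chi-square tail bounds then place all estimated variances within a factor of two of the true ones. The largest eigenvalue may be of order $d$, and there may be any number of latent factors.

Given $K$, we choose
$$\rho=\frac{\tau}{800K^2},\qquad B=\lceil\rho^{-1}\log(2/\beta)\rceil,\qquad L\ge C_{\alpha,\beta}K^6\tau^{-5/2}.\tag{3.1}$$

### 3.2 Size and oracle inequalities

**Theorem 3.1.** *For every $d$ and every $\Sigma\succ0$, Algorithm 1 has size exactly $\alpha$. Given the pilot batches, $F$ has the noncentral $F_{m,L-m}$ law with noncentrality $L\Lambda(\mathcal W;\theta,\Sigma)^2$.*

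The next theorem is our main result.

**Theorem 3.2.** *Suppose that (A) holds. Let $K\ge Cb^{-1}\log^2\{ed/(b\tau)\}$, and choose $B,L$ by (3.1). Then Algorithm 1 has power at least $1-\beta$ at every $\theta$ with $\Delta(\theta)\ge\tau$. With the smallest such $K$ and $L$, the number of batches is at most*
$$C_{\alpha,\beta}\,\tau^{-5/2}\,b^{-6}\log^{12}\frac{ed}{b\tau}.$$

The oracle in $\Delta(\theta)$ uses one batch, so the number of batches is the cost in sample size.

*Sketch of proof.* The full proof is in Appendices B.2 and B.3.

**Step (i).** Up to a small error, the best symmetric test is a smooth function of the ratio of two exchangeable Gaussian mixture densities.

**Step (ii).** The gradient of this function at $y$ is nearly of the form $(p(y_1),\ldots,p(y_d))$, where $p$ is a polynomial of degree $O(\log^2d)$ that depends on $y$ (Lemma A.2).

**Step (iii).** A bounded function with such a gradient can detect $\theta$ only if a pilot pair contains a direction with signal-to-noise ratio above $\rho$, with probability at least $\rho$ (Lemma A.1). Among $B$ pairs one is likely to succeed, and Hotelling's statistic then detects the signal.

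**Theorem 3.3.** *Let $K\ge1$ be arbitrary, and choose $B,L$ by (3.1). For every $d$, every $\Sigma\succ0$ and every standardizer $A$, Algorithm 1 has power at least $1-\beta$ at every $\theta$ with $\Delta_K(\theta)\ge\tau$.*

Thus a constant factor in sample size suffices to match, for example, every combination of the sum and the $L_2$, $L_4$ and $L_6$ norms, however it is calibrated.

**Remark 3.1 (minimax adaptivity).** Consider the one-sample model, with $t$-statistics or with $A=I$. Let $\mathcal M$ be a family of pairs $(\theta,\Sigma)$ that is closed under relabeling of the coordinates and satisfies (A). Suppose that some function of $T$, symmetric or not, has power minus size at least $\tau$ throughout $\mathcal M$. Its average over permutations is symmetric and has the same property. Hence Algorithm 1 is minimax up to logarithmic factors, relative to tests based on $T$, over all such families at once.

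### 3.3 The price of adaptation

Neither a logarithmic factor nor a condition on the smallest eigenvalue can be avoided in Theorem 3.2, even when $\Sigma$ is known.

**Theorem 3.4.** *Consider the one-sample model with $A=I$, and let $d$ be large. In each case below there are a correlation matrix $\Sigma$ and a finite set $\Theta$, with $\Delta(\theta)\ge0.9$ on $\Theta$, such that every test $\psi$ based on $L$ batches with $\min_{\theta\in\Theta}\mathbb E_\theta\psi-\mathbb E_0\psi\ge0.1$ obeys the stated bound.*

1. *$\Sigma\succeq I/2$, and $L\ge c(\log d/\log\log d)^{1/2}$.*
2. *$\Sigma\succeq d^{-4}I$, and $L\ge cd^{1/4}$.*

### 3.4 Comparison with norm-based tests

Call a test *monotone* if, for each $S$, it is a nondecreasing function of $|T_1|,\ldots,|T_d|$. All $(s_0,p)$-norm tests and their minimum $P$-value combinations are monotone. So is higher criticism based on two-sided $P$-values.

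**Theorem 3.5.** *Consider one-sample $t$-statistics with batch size $n\ge C\log d$ and $d$ even. Let $\Sigma=(I+\mathbf 1\mathbf 1^\top)/2$ and $\theta=d^{-1/4}s$, where $s\in\{\pm1\}^d$ and $\sum_js_j=0$.*

1. *There is a constant $L=L(\alpha,\beta)$ such that Algorithm 1 with $K=B=1$ has power at least $1-\beta$ for all large $d$.*
2. *Every monotone test computed from $L$ pooled batches satisfies $\mathbb E_\theta\phi-\mathbb E_0\phi\le2\sqrt L\,d^{-1/4}$.*

Monotone tests therefore need a factor of order $\sqrt d$ more data here. If the equicorrelation were known, one would remove the common factor, as in [19]. Algorithm 1 finds this adjustment without being told the structure.

### 3.5 $U$-statistic parameters

In this subsection the batches are independent and identically distributed, but they need not be Gaussian, and $S$ may depend on $Y$. The leading case is $Y=\sqrt n(\hat u-u_0)$ for a vector $\hat u$ of $U$-statistics, with $A$ formed from jackknife standard errors as in [29]. We do not reject if $\hat\Omega$ is singular.

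**Theorem 3.6.**

1. *Suppose that $\mathbb EY=0$, $\operatorname{Cov}(Y)=\Sigma\succ0$, and $\mathbb E\langle w,Y\rangle^4\le\kappa\|w\|_\Sigma^4$ for all $w$. If $\kappa^{3/2}\bar m^3/L\to0$, the rejection probability tends to $\alpha$, uniformly in $d$, $n$ and $\Sigma$.*
2. *Fix $d,K,B,L$. Suppose that, as $n\to\infty$, $Y$ converges in law to $N(\theta,\Sigma)$ and $A$ converges in probability to a nonrandom invertible matrix. If the limit model satisfies the hypotheses of Theorem 3.2 and $\Delta(\theta)\ge\tau$, then the limit inferior of the power is at least $1-\beta$.*

For bounded $\kappa$ and the tuning of Theorem 3.2, part 1 needs only a polylogarithmic number of batches.

## 4. Summary and discussion

Up to logarithmic factors in sample size, one does not have to choose how to pool the $t$-statistics. A single exact test competes with the best symmetric choice at every mean and every covariance allowed by (A). Combining monotone tests cannot achieve this.

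The results have two main limits. First, the finite-sample oracle inequality is proved for Gaussian data. For general $U$-statistics we prove validity in every dimension, but the power comparison only in the local limit. Second, the optimal exponent of $\log d$ is located only between $1/2$ and $12$. The tuning in (3.1) is chosen for the proof and is too conservative for practice. The size is exact for any tuning, but we have not studied small $K$ and $B$ numerically.

## Appendix A. Useful lemmas

**Lemma A.1 (linearization).** *Let $\Gamma\succ0$ and $\vartheta\in\mathbb R^d$. Let $w_1,\ldots,w_r:\mathbb R^d\to\mathbb R^d$ be polynomial maps, and put $N=1+\sum_i\deg w_i$ and $V(y)=\operatorname{span}\{w_i(y):i\le r\}$. For independent $U,U'\sim N(\vartheta,\Gamma)$, define*
$$\Lambda^*=\sup_{0\le u\le\pi/4}\Lambda\big(V(U\cos u-U'\sin u);\vartheta,\Gamma\big).$$
*Let $G:\mathbb R^d\to[0,1]$ be continuously differentiable, with a gradient of at most polynomial growth. Let $y^{(t)}\sim N(t\vartheta,\Gamma)$. Then, for every $\rho>0$,*
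$$|\mathbb EG(y^{(1)})-\mathbb EG(y^{(0)})|\le100N\{\rho+\mathbb P(\Lambda^*>\rho)\}+\mathcal R,$$
*where*
$$\mathcal R=\|\vartheta\|_{\Gamma^{-1}}\sup_{0\le t\le1}\mathbb E\min_{w\in V(y^{(t)})}\|\nabla G(y^{(t)})-w\|_\Gamma .$$

**Lemma A.2 (exchangeable Bayes rules).** *Let $\nu$ be a nonzero finite permutation invariant measure on $[-a,a]^d$, and put $\mathcal L(y)=\int e^{\langle y,x\rangle}\nu(dx)$. Let $y\in[-r,r]^d$ have distinct coordinates, and let $k\ge3$ be an integer. There is a polynomial $p$ of degree at most $k\lceil340ar\rceil$ such that*
$$\max_j|\partial_j\log\mathcal L(y)-p(y_j)|\le11a\,2^{-k}.$$

**Lemma A.3.** *If $1\le m\le L/2$, the level $\alpha$ test based on $F_{m,L-m}$ has power at least $1-\beta/2$ whenever the noncentrality is at least $C_{\alpha,\beta}\sqrt m$.*

## Appendix B. Proofs of main results

### B.1 Proof of Theorem 3.1

Given the pilot batches, the $Z_l$ are independent $N(W^\top\theta,W^\top\Sigma W)$ vectors. The classical law of Hotelling's statistic [1, Chapter 5] is noncentral $F_{m,L-m}$, with noncentrality
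$$L\,\theta^\top W(W^\top\Sigma W)^{-1}W^\top\theta=L\Lambda(\mathcal W;\theta,\Sigma)^2 .$$
This vanishes under $H_0$. ∎

### B.2 The bound for one pilot pair

Fix $\vartheta$ and $\Gamma\succ0$, and keep the notation $U,U',y^{(t)}$ of Lemma A.1. Put
$$\Lambda_1=\Lambda\big(\operatorname{span}\{U^k\odot U'^{\,k'}:k+k'\le K\};\vartheta,\Gamma\big).$$
We always apply Lemma A.1 with $V(y)=\operatorname{span}\{y^0,\ldots,y^K\}$. Then $N\le2K^2$, and the binomial formula gives $\Lambda^*\le\Lambda_1$.

**Proposition B.1.** *Let $\Gamma\succeq bI$, $\max_j\Gamma_{jj}\le2$ and $0<\epsilon\le1/2$. Put $\ell=\log\{ed/(b\epsilon)\}$, and let $K\ge Cb^{-1}\ell^2$. For every symmetric measurable $\phi:\mathbb R^d\to[0,1]$ and every $\rho\in(0,1]$,*
$$\mathbb E\phi(y^{(1)})-\mathbb E\phi(y^{(0)})\le200K^2\{\rho+\mathbb P(\Lambda_1>\rho)\}+6\epsilon .$$

*Proof.* Put $R=2\sqrt{\log(2d/\epsilon)}$, so that $R>2$. A centered Gaussian vector with variances at most 2 leaves $[-R,R]^d$ with probability at most $\epsilon$.

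**Step (i): large means.** Suppose that $\|\vartheta\|_\infty>5R$. With probability at least $1/2$ we have $\|U-\vartheta\|_\infty\le R$, and hence $\|U\|_\infty\ge4R$. Choose an odd $k\le K$ with $2^{k+1}\ge d$. Put $w=U^k$ and $M=\sum_j|U_j|^k$. Hölder's inequality gives
$$\sum_j|U_j|^{k+1}\ge d^{-1/(k+1)}\|U\|_\infty M\ge2RM .$$
Therefore $\langle w,\vartheta\rangle\ge2RM-RM=RM$, while $\|w\|_\Gamma\le\sqrt2M$. So $\mathbb P(\Lambda_1>1)\ge1/2$, and the asserted bound exceeds one. From now on assume that $\|\vartheta\|_\infty\le5R$.

**Step (ii): a smooth nearly optimal test.** For $i=0,1$, draw a vector from $N(i\vartheta,\Gamma-bI)$, permute it uniformly at random, and condition it to lie in $[-6R,6R]^d$. Call its law $\nu_i$, and let $p_i$ be the density of $\nu_i*N(0,bI)$. Then $p_i$ is within total variation distance $\epsilon$ of the law of a randomly permuted $y^{(i)}$. In particular,
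$$\mathbb E\phi(y^{(1)})-\mathbb E\phi(y^{(0)})\le d_{\rm TV}(p_1,p_0)+2\epsilon .$$
We can write $p_i(y)=e^{-|y|^2/(2b)}\mathcal L_i(y)$, where $\mathcal L_i$ is as in Lemma A.2 with $a=6R/b$.

Put $q=\log(p_1/p_0)=\log\mathcal L_1-\log\mathcal L_0$ and $G=(1+e^{-q/\epsilon})^{-1}$. Since $|p_1-p_0|\le|q|(p_0+p_1)$,
$$d_{\rm TV}(p_1,p_0)-\int G\,(p_1-p_0)\le\int(p_0+p_1)|q|e^{-|q|/\epsilon}\le\epsilon .$$
The function $G$ is symmetric, so
$$\mathbb E\phi(y^{(1)})-\mathbb E\phi(y^{(0)})\le\mathbb EG(y^{(1)})-\mathbb EG(y^{(0)})+5\epsilon.\tag{B.1}$$

**Step (iii): the gradient of $G$.** We have $\nabla G=\gamma\,(\nabla\log\mathcal L_1-\nabla\log\mathcal L_0)$ for a scalar function $0\le\gamma\le1/(4\epsilon)$. Hence $\|\nabla G\|_\infty\le a/\epsilon$ everywhere.

Let $r>5R$ and $k\ge3$ satisfy $k\lceil340ar\rceil\le K$. For almost every $y\in[-r,r]^d$, Lemma A.2 places $\nabla G(y)$ within $6a2^{-k}/\epsilon$ of $V(y)$ in the maximum norm. Also $\|x\|_\Gamma\le\sqrt2\,d\|x\|_\infty$ and $\|\vartheta\|_{\Gamma^{-1}}\le5R\sqrt{d/b}$. The remainder in Lemma A.1 therefore satisfies
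$$\mathcal R\le5R\sqrt{d/b}\cdot\sqrt2\,d\cdot\frac{6a}{\epsilon}\Big\{2^{-k}+2d\,e^{-(r-5R)^2/4}\Big\}.$$
The factor in front of the braces is at most $e^{C\ell}$. Taking $k=\lceil C\ell\rceil$ and $r=C\sqrt\ell$ gives $\mathcal R\le\epsilon$. Since $a\le C\sqrt\ell/b$, these choices require only $K\ge C\ell^2/b$. Lemma A.1 and (B.1) complete the proof. ∎

### B.3 Proofs of Theorems 3.2 and 3.3

Condition on $S$, and put $\vartheta=A\theta$ and $\Gamma=A\Sigma A^\top$. Then $T$ is distributed as $y^{(1)}$ under $\theta$ and as $y^{(0)}$ under the null. The pilot vectors $U_i,U_i'$, given $S_i=S$, are distributed as $U,U'$. The map $w\mapsto A^\top w$ preserves signal-to-noise ratios, because $\langle A^\top w,\theta\rangle=\langle w,\vartheta\rangle$ and $\|A^\top w\|_\Sigma=\|w\|_\Gamma$. Let $\pi_0$ be the unconditional probability that the directions built from one pilot pair span a subspace with signal-to-noise ratio above $\rho$.

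For Theorem 3.2, apply Proposition B.1 with $\epsilon=\tau/24$ on the event in (A). Averaging over $S$ gives
$$\tau\le\Delta(\theta)\le200K^2(\rho+\pi_0)+\tau/2.\tag{B.2}$$

For Theorem 3.3, let $H(y)$ be the vector of the first $K+1$ power sums. The total variation distance between $H(y^{(1)})$ and $H(y^{(0)})$ is the supremum of $\mathbb E\varphi(H(y^{(1)}))-\mathbb E\varphi(H(y^{(0)}))$ over smooth compactly supported $\varphi$ with values in $[0,1]$. For $G=\varphi\circ H$ we have $\nabla G(y)\in V(y)$, so $\mathcal R=0$. Lemma A.1 then gives (B.2) with $\Delta_K$ in place of $\Delta$, without using (A).

In both cases, (B.2) and the choice of $\rho$ imply $\pi_0\ge\rho$. The pilot pairs are independent, so
$$\mathbb P\{\Lambda(\mathcal W;\theta,\Sigma)\le\rho\}\le(1-\rho)^B\le\beta/2.\tag{B.3}$$
Next, $\bar m\le3BK^2\le C_\beta K^4/\tau$. If the constant in (3.1) is large enough, then $L\ge2\bar m$ and $L\rho^2$ exceeds the threshold in Lemma A.3. Outside the event in (B.3), the conditional power is thus at least $1-\beta/2$. The bound on $2B+L$ follows by substitution. ∎

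### B.4 Proof of Theorem 3.4

Partition the coordinates into $r$ blocks. For $j$ in block $i$, put
$$Y_j=x_i+\sqrt b\,\xi_j,\qquad x\sim N(\eta,(1-b)I_r),$$
where $b\le1/2$ and the $\xi_j$ are independent standard normal variables, independent of $x$. Then $\Sigma$ is a correlation matrix with $\Sigma\succeq bI$. Let $\Theta$ correspond to $\eta=4s/\sqrt r$ with $s\in\{\pm1\}^r$.

Each batch can be generated from its own $x$ without knowledge of $\eta$. Under the uniform prior on $\Theta$, the null second moment of the likelihood ratio of $L$ batches is therefore at most
$$\cosh(32L/r)^r\le\exp(512L^2/r).$$
By the Cauchy–Schwarz inequality, a gap of $0.1$ between power and size forces $L\ge c\sqrt r$.

It remains to construct a symmetric function $\hat x$ of $Y$ such that $\|\hat x-x\|_\infty\le1/r$ with probability tending to one, uniformly over $\Theta\cup\{0\}$. The oracle then rejects when $\langle s,\hat x\rangle/\sqrt r>2$. Its power minus size is at least $1-2\Phi(-2)-o(1)>0.9$.

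*Part 1.* Take $b=1/2$, $r=\lfloor\log d/(50\log\log d)\rfloor$ and $d_0=\lfloor d/2^r\rfloor$. Give block $i<r$ the size $2^{i-1}d_0$, and put all remaining coordinates in block $r$. Let $\omega_i$ be the block proportions. Sums of the $\omega_i$ over distinct index sets differ by at least $d_0/d\ge2^{-r-1}$.

We use denoised moments, as in Wu and Yang [26]. Put
$$m_k(x)=\sum_i\omega_ix_i^k,\qquad H_k(y)=\mathbb E(y+\mathrm i\,\xi/\sqrt2)^k,\qquad\hat m_k=d^{-1}\sum_jH_k(Y_j),$$
where $\xi$ is standard normal. The event $x\in[-r,r]^r$ has probability tending to one. Given such an $x$ and $k<2r$, the statistic $\hat m_k$ has mean $m_k(x)$ and variance at most $(Cr)^{4r}/d$. So all these errors are at most $d^{-1/4}$ with probability tending to one. Let $\hat x$ be a measurable minimizer of $\max_{k<2r}|m_k(\cdot)-\hat m_k|$ over $[-r,r]^r$. On the same event, $|m_k(\hat x)-m_k(x)|\le2d^{-1/4}$ for all $k<2r$.

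Suppose that $|\hat x_i-x_i|>1/r$ for some $i$. Then some point $z_0$ between $x_i$ and $\hat x_i$ is at distance at least $\delta=1/(4r^2)$ from all the $x_l$ and $\hat x_l$. Let $Q$ be the polynomial of degree less than $2r$ that interpolates $1_{(-\infty,z_0)}$ at the distinct points among them. A divided difference of order $k\ge1$, at nodes $z_1,\ldots,z_{k+1}$, equals
$$\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=z_0}\frac{dz}{\prod_l(z-z_l)},$$
which has modulus at most $\delta^{-k}$. By Newton's formula, the absolute values of the coefficients of $Q$ sum to at most $(Cr)^{6r}$. The index sets $\{l:x_l<z_0\}$ and $\{l:\hat x_l<z_0\}$ differ, so
$$2^{-r-1}\le\Big|\sum_l\omega_l\{Q(x_l)-Q(\hat x_l)\}\Big|\le2d^{-1/4}(Cr)^{6r}.$$
This is false for large $d$, so $\|\hat x-x\|_\infty\le1/r$.

*Part 2.* Take $b=d^{-4}$ and $r=\lfloor\sqrt d\rfloor$. Use blocks of sizes $1,\ldots,r-1$, and one further block containing the rest. With probability tending to one, the $x_i$ are $r^{-3}$-separated and $\max_j\sqrt b|\xi_j|=o(r^{-3})$. The sorted coordinates then form $r$ clusters, which are identified by their distinct sizes. The cluster means give $\hat x$. ∎

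### B.5 Proof of Theorem 3.5

*Part 1.* For the first pilot batch, put $a=A\mathbf 1$ and $Z=Y-\theta$. The event $\mathcal E=\{1/2\le a_j^2\le2\text{ for all }j\}$ has probability tending to one. The space $\mathcal W$ contains
$$w=a^2\odot Y-\gamma a,\qquad\gamma=\sum_ja_j^2Y_j\Big/\sum_ja_j .$$
Since $\mathbb E|Y|^2\le2d$, we have $\gamma=O_p(1)$. Since $\mathbf 1^\top w=0$, we have $\|w\|_\Sigma^2=|w|^2/2=O_p(d)$.

For an exchangeable vector $x$, $\mathbb E\langle s,x\rangle^2=d(\mathbb Ex_1^2-\mathbb Ex_1x_2)\le2d\,\mathbb Ex_1^2$. Apply this to $1_{\mathcal E}\,a^2\odot Z$ and to $1_{\mathcal E}\,a$. On $\mathcal E$ we obtain
$$\langle w,\theta\rangle=d^{-1/2}\sum_ja_j^2+d^{-1/4}\{\langle s,a^2\odot Z\rangle-\gamma\langle s,a\rangle\}\ge\sqrt d/2-O_p(d^{1/4}).$$
So, for large $d$, $\Lambda(\mathcal W;\theta,\Sigma)\ge c_\beta$ with probability at least $1-\beta/2$. As $m\le3$, Lemma A.3 gives the claim.

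*Part 2.* Put $t=\sqrt L\,d^{-1/4}$. The pooled vector has coordinates $ts_j+f+\xi_j$, where $f$ and the $\xi_j$ are independent $N(0,1/2)$ variables. Condition on $S$. Let $\Psi(z)$ be the rejection probability when the coordinates are $z+\xi_j$.

The law of $|z+\xi_j|$ increases stochastically with $|z|$, and the coordinates are independent given $f$. Hence the power is at most $\mathbb E\Psi(|f|+t)$, while the size is $\mathbb E\Psi(|f|)$. The difference is at most
$$d_{\rm TV}(|f|+t,|f|)=\mathbb P(|f|\le t)\le2t.\qquad∎$$

### B.6 Proof of Theorem 3.6

*Part 1.* Condition on the pilot batches, and choose $W$ so that $Z_l$ has identity covariance. Then $\mathbb E|Z_l|^4\le\kappa m^2$, and consequently $\mathbb E\|\hat\Omega-I\|_F\le Cm\sqrt{\kappa/L}$. Put $Q=L|\bar Z|^2$, so that $\mathbb EQ=m$. It follows that
$$\frac{L\bar Z^\top\hat\Omega^{-1}\bar Z-Q}{\sqrt m}=O_p\big(\sqrt{\kappa m^3/L}\big)=o_p(1).$$
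Bentkus's bound for Euclidean balls [3] states that the Kolmogorov distance between $Q$ and $\chi^2_m$ is at most $C\,\mathbb E|Z_1|^3/\sqrt L$. This is at most $C\kappa^{3/4}m^{3/2}/\sqrt L=o(1)$.

Moreover, $\sup_{m,x}\mathbb P(|\chi^2_m-x|\le\epsilon\sqrt m)\to0$ as $\epsilon\to0$. So the Kolmogorov distance between Hotelling's statistic and $\chi^2_m$ tends to zero, uniformly. The same conclusion holds for Gaussian data, where the size is exactly $\alpha$. This proves the claim.

*Part 2.* For a fixed subspace, the rejection probability converges to its Gaussian value. The convergence is uniform over subspaces of dimension at most $\bar m$, by the continuous mapping theorem and compactness of the Grassmannians.

Let $w_c$ be the linear combination of the spanning vectors of $\mathcal W$ with coefficient vector $c$. Then
$$\Lambda(\mathcal W;\theta,\Sigma)=\sup_c\frac{\langle w_c,\theta\rangle}{1+\|w_c\|_\Sigma},$$
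which is lower semicontinuous in $(A_i,Y_i,Y_i')_{i\le B}$. By the portmanteau theorem and (B.3), $\liminf\mathbb P\{\Lambda(\mathcal W;\theta,\Sigma)>\rho\}\ge1-\beta/2$. Lemma A.3 finishes the proof. ∎

## Appendix C. Proofs of the lemmas

### C.1 Proof of Lemma A.1

Use the coordinates $x=\Gamma^{-1/2}y$, and replace $w_i$ by $\Gamma^{1/2}w_i$. This reduces the problem to $\Gamma=I$, with mean $\mu=\Gamma^{-1/2}\vartheta$. Let $M(x)$ have columns $w_i(x)$, and let $P(x)$ be the orthogonal projection onto $V(x)$. The signal-to-noise ratio of $V(x)$ is then $|P(x)\mu|$.

For $\lambda>0$, put
$$v=M(M^\top M+\lambda I)^{-1}M^\top\mu .$$
We have $|v|\le|P\mu|$, and $v\to P\mu$ pointwise as $\lambda\to0$. By Cramer's rule, the coordinates of $v$ are polynomials of degree at most $2N-2$ divided by $\det(M^\top M+\lambda I)$. This determinant also has degree at most $2N-2$, and it is at least $\lambda^r$. Thus $v$ is smooth, with derivatives of polynomial growth. This justifies differentiating under the expectations below.

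Fix a smooth nonincreasing function $\zeta$ that equals 1 on $[0,1]$ and 0 on $[4,\infty)$. Put $\chi=\zeta(|v|^2/\rho^2)$.

**Step (i): counting along ellipses.** Consider any curve $x(u)=c_0+c_1\cos u+c_2\sin u$. Write dots for derivatives in $u$, and put $h(u)=\langle v(x(u)),\dot x(u)\rangle$.

The functions $|v(x(u))|^2$ and $h(u)$ are ratios of trigonometric polynomials of degrees at most $4N$ and $2N$, respectively. Each is either constant or takes every value at most $8N$, respectively $4N$, times in a period. Changing variables with multiplicities gives, for $s>0$,
$$\int_0^{2\pi}|\dot\chi|\,du\le8N,\qquad\int_0^{2\pi}|\dot h|\,1\{|h|\le s\}\,du\le8Ns.\tag{C.1}$$

**Step (ii): decomposition.** Let $g\sim N(0,I)$, and put $f(t)=\mathbb E(\chi G)(g+t\mu)$. For $t=0$ and $t=1$, the law of $g+t\mu$ is that of an endpoint of the arc defining $\Lambda^*$. Therefore
$$|f(t)-\mathbb EG(g+t\mu)|\le\mathbb P(\Lambda^*>\rho),\qquad t=0,1.\tag{C.2}$$
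With all functions evaluated at $g+t\mu$, we have $f'=I_1+I_2+I_3$, where
$$I_1=\mathbb E[G\langle\mu,\nabla\chi\rangle],\qquad I_2=\mathbb E[\chi\langle v,\nabla G\rangle],\qquad I_3=\mathbb E[\chi\langle\mu-v,\nabla G\rangle].$$

**Step (iii): the cutoff term $I_1$.** Write the arc as $U\cos u-U'\sin u=t(u)\mu+g_u$, where $t(u)=\cos u-\sin u$. For each $u$, the vectors $g_u$ and $\dot g_u$ are independent and standard normal. The conditional mean of $\dot\chi$ given $g_u$ is thus $t'(u)\langle\mu,\nabla\chi\rangle$. By Jensen's inequality,
$$\int_0^1|I_1|\,dt\le\mathbb E\int_0^{\pi/4}|\dot\chi|\,du\le8N\,\mathbb P(\Lambda^*>\rho).\tag{C.3}$$
The last step uses (C.1), together with the fact that $\chi\equiv1$ on the arc when $\Lambda^*\le\rho$.

**Step (iv): the main term $I_2$.** Fix $t$. Let $g'$ be an independent copy of $g$, and use the curve $x(u)=t\mu+g\cos u+g'\sin u$. The law of $(x(u),\dot x(u))$ does not depend on $u$. Hence $\mathbb E\frac{d}{du}(\chi Gh)=0$. At $u=0$ we have $h=\langle v,g'\rangle$ and $\dot G=\langle\nabla G,g'\rangle$, so $I_2=\mathbb E[\chi h\dot G]$. It follows that
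$$|I_2|\le\mathbb E|\dot\chi h|+\mathbb E[\chi|\dot h|].$$

Condition on $g$, and write $\mathbb E'$ for expectation over $g'$. Both terms vanish unless $|v|\le2\rho$, so assume this. Then $\mathbb E'h^2\le4\rho^2$.

The variable $\dot\chi=\langle\nabla\chi,g'\rangle$ is centered Gaussian. Hence $\mathbb E'|\dot\chi h|\le2\rho\sqrt{\pi/2}\;\mathbb E'|\dot\chi|$. By stationarity and (C.1), $\mathbb E|\dot\chi|\le8N/(2\pi)$. This gives $\mathbb E|\dot\chi h|\le4N\rho$.

The variable $\dot h=\langle(Dv)g',g'\rangle-\langle v,g\rangle$ is a polynomial of degree at most two in $g'$. Gaussian hypercontractivity gives $\|\dot h\|_4\le3\|\dot h\|_2$ for such polynomials [24]. Hölder's inequality then gives $\|\dot h\|_2\le9\|\dot h\|_1$, with norms taken over $g'$. By the Cauchy–Schwarz and Chebyshev inequalities,
$$\mathbb E'\big[|\dot h|\,1\{|h|>36\rho\}\big]\le9\,\mathbb E'|\dot h|\cdot\frac{2\rho}{36\rho}=\frac12\,\mathbb E'|\dot h| .$$
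So at least half of $\mathbb E'|\dot h|$ comes from the event $|h|\le36\rho$. Using stationarity and (C.1) once more,
$$\mathbb E[\chi|\dot h|]\le2\,\mathbb E\big[|\dot h|\,1\{|h|\le36\rho\}\big]\le\frac{2}{2\pi}\cdot8N\cdot36\rho\le92N\rho .$$
Altogether,
$$|I_2|\le96N\rho.\tag{C.4}$$

**Step (v): conclusion.** The bounds (C.2)–(C.4) do not depend on $\lambda$. By dominated convergence,
$$\limsup_{\lambda\to0}\int_0^1|I_3|\,dt\le\int_0^1\mathbb E|\langle\mu,(I-P)\nabla G\rangle|\,dt\le\mathcal R .$$
Adding the bounds proves the lemma. ∎

### C.2 Proof of Lemma A.2

Define $\psi(y_j)=\partial_j\log\mathcal L(y)$ on the set $\{y_1,\ldots,y_d\}$. If $d\le k$, interpolation gives the result. Assume that $d>k$.

**Step (i): divided differences.** We claim that every divided difference of $\psi$ at $k+1$ of the points has modulus at most $(4ea)^{k+1}$. By symmetry it suffices to consider $y_1,\ldots,y_{k+1}$.

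Put $\omega(x)=\prod_{i\le k+1}(x-y_i)$. For complex $z$, let $x_1(z),\ldots,x_{k+1}(z)$ be the roots of $\omega(x)=z$, and define
$$f(z)=\mathcal L\big(x_1(z),\ldots,x_{k+1}(z),y_{k+2},\ldots,y_d\big).$$
Since $\mathcal L$ is entire and symmetric, $f$ is well defined and continuous. It is holomorphic away from the finitely many critical values of $\omega$, and so it is entire. Near zero we may label the roots so that $x_i(0)=y_i$ and $x_i'(0)=1/\omega'(y_i)$. Thus
$$\frac{f'(0)}{f(0)}=\sum_{i\le k+1}\frac{\psi(y_i)}{\omega'(y_i)}=\psi[y_1,\ldots,y_{k+1}].$$

We bound the movement of the roots by a Chebyshev argument, as in [4]. Put $\delta=1/(4a)$, and let $|z|\le\delta^{k+1}$. Choose the roots continuously along the segment from $0$ to $z$. The zeros of $\omega$ are real, so $|\omega(\operatorname{Re}x)|\le|\omega(x)|$ for all complex $x$. Hence $|\omega|\le\delta^{k+1}$ on the real interval between $y_i$ and $\operatorname{Re}x_i(z)$.

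A monic polynomial of degree $k+1$ has supremum at least $2(l/4)^{k+1}$ on an interval of length $l$. Therefore $|\operatorname{Re}x_i(z)-y_i|\le4\delta=1/a$. As $\nu$ is a positive measure on $[-a,a]^d$, this gives $|f(z)|\le e^{k+1}f(0)$. Cauchy's estimate now proves the claim.

**Step (ii): local interpolation.** For $s\in[-r,r]$, let $p_s$ be the polynomial of degree less than $k$ that interpolates $\psi$ at the $k$ points nearest to $s$. Break ties by index. If $y_j$ is not one of these nodes, every node is within $2|y_j-s|$ of $y_j$. Newton's remainder formula and Step (i) give, for every $j$,
$$|\psi(y_j)-p_s(y_j)|\le4ea\,(8ea|y_j-s|)^k.\tag{C.5}$$

**Step (iii): gluing.** Put $M=\lceil340ar\rceil$ and $\kappa(u)=\sin(Mu/2)/\{M\sin(u/2)\}$. Let $J$ be the Jackson kernel, that is, $\kappa^{2k}$ normalized to have integral one on $[-\pi,\pi]$. It is an even trigonometric polynomial of degree $k(M-1)$.

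On $[-\pi,\pi]$ we have $|\kappa(u)|\le\min\{1,\pi/(M|u|)\}$. For $|u|\le\pi/M$ we have $\kappa(u)\ge2/\pi$. Since $k\ge3$, these bounds yield
$$\int_{-\pi}^\pi|u|^kJ(u)\,du\le\frac{2(\pi/M)^{k+1}}{(2\pi/M)(2/\pi)^{2k}}=\Big(\frac{\pi^3}{4M}\Big)^k .$$

Define
$$p(r\cos\varphi)=\int_{-\pi}^\pi J(\varphi-u)\,p_{r\cos u}(r\cos\varphi)\,du .$$
The right side is an even trigonometric polynomial in $\varphi$ of degree less than $kM$. So $p$ is an algebraic polynomial of degree less than $kM$.

Finally, write $y_j=r\cos\varphi$. The distance $|y_j-r\cos u|$ is at most $r$ times the distance between $\varphi$ and $u$ on the circle. By (C.5),
$$|\psi(y_j)-p(y_j)|\le4ea\Big(\frac{2e\pi^3ar}{M}\Big)^k\le11a\,2^{-k}.\qquad∎$$

### C.3 Proof of Lemma A.3

Write $F=\chi^2_m(\lambda)/(mD)$, where $\lambda$ is the noncentrality and $D=\chi^2_{L-m}/(L-m)$ is independent of the numerator.

Under the null, $\sqrt m(\chi^2_m/m-D)$ is centered with variance at most 4. The variables $1/D$ are tight, uniformly in the degrees of freedom. So the critical value $f_\alpha$ is at most $1+C_\alpha/\sqrt m$.

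Consequently $\chi^2_m(\lambda)-mf_\alpha D$ has mean at least $\lambda-C_\alpha\sqrt m$ and variance at most $4\lambda+C_\alpha m$. Chebyshev's inequality finishes the proof. ∎
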